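\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tV}{\tilde V}
\newcommand{\bt}{{\bar\tau}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\phi}{\varphi}

\title[Yokota's theorem on the asymptotic reduced volume]
{A short proof of Yokota's theorem on the asymptotic reduced volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yokota proved that, on an ancient Ricci flow with bounded curvature,
Perelman's reduced volume and the local quantity of Ecker, Knopf, Ni and
Topping tend to the same limit. We give a short proof of the general form of
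his theorem, for super Ricci flows and with a weight. The two quantities are
the partial limits of one function of two variables which is monotone in each.
The proof needs no growth condition on the weight. Without a weight, a lower
bound for the Ricci curvature is enough, which answers a question of Yokota.
\end{abstract}

\maketitle

\section{Introduction}

A solution $(M^n,g(t))$ of the Ricci flow equation
\[
\partial_t g=-2\Ric(g(t))
\]
is \emph{ancient} if it is defined for all $t\le0$. We parametrize such a
solution by $\tau=-t\in[0,\infty)$ and fix a point $p\in M$.

Let $\ell$ be the reduced distance from $(p,0)$, and put
$K=(4\pi\tau)^{-n/2}e^{-\ell}$. Two monotone quantities are built from $K$.
Perelman's reduced volume \cite{P} is an integral over a time slice,
\[
\tV(\tau)=\int_M K\,d\mu_{g(\tau)}.
\]
The quantity of Ecker, Knopf, Ni and Topping \cite{EKNT} is an integral over
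the region $E_r=\{K>r^{-n}\}$ of space-time,
\[
I(r)=\frac1{r^n}\iint_{E_r}\bigl(|\nabla\ell|^2+R\log(Kr^n)\bigr)\,d\mu\,d\tau,
\]
where $R$ is the scalar curvature. Those authors asked how the two are related,
and Yokota gave the following answer.

\begin{thm}[Yokota \cite{Yo2}]\label{thm:ricci}
On a complete ancient Ricci flow with bounded curvature, and for every base
point,
\[
\lim_{\tau\to\infty}\tV(\tau)=\lim_{r\to\infty}I(r).
\]
\end{thm}

His main theorem is more general. It treats super Ricci flows, and both
integrals may be weighted by a non-negative supersolution $\phi$ of the heat
equation. Our purpose is to give a simpler proof of that statement, which is
Theorem \ref{thm:main} below.

The proof in \cite{Yo2} shows that the two quantities start from the same value
and lose the same total amount. Following \cite{EKNT}, it replaces $I$ by a
smoothed quantity, differentiates in $r$, integrates back over all radii and
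removes the smoothing. The outcome is compared with the integral of
$d\tV/d\tau$, whose use on a non-compact manifold rests on global derivative
bounds for $\ell$ and $\phi$. Kunikawa \cite{Ku} proved the analogue for mean
curvature flow by the same scheme. We know of no other proof of Yokota's
theorem.

We instead write down a function $U(r,s)$, non-increasing in each variable,
such that
\[
U(r,\infty)=I(r)\qquad\text{and}\qquad U(\infty,s)=\tV(s).
\]
Both limits are then equal to $\inf U$. The two monotonicities of $U$ come from
one computation with compactly supported test functions. There is no smoothing,
neither $I$ nor $\tV$ is differentiated, and their initial values are never
computed. The monotonicity theorems for $I$ and $\tV$ are consequences of the
argument and are not used in it.

The closest earlier work is the proof of \cite[Theorem 7]{EKNT}. A time-slice
integral appears there, and again in \cite{Yo2} and \cite{Ku}, as an error term
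which is sent to zero. We obtain $U$ by keeping this term, and our Lemma
\ref{lem:test} may be viewed as an integrated form of their computation. The
related weight $\max\{K-r^{-n},0\}$ occurs in the integrated form of Ecker's
formula for mean curvature flow (\cite[Remark 3.5]{Ec}; see \cite[\S1.4]{Ku}).

At the end of \cite{Yo2}, Yokota asks whether bounded curvature can be weakened
to the hypothesis of his gap theorem \cite{Yo1}, namely a lower Ricci bound. A
small change in our proof shows that it can.

\begin{thm}\label{thm:lower}
The conclusion of Theorem \ref{thm:ricci} holds for every complete ancient
Ricci flow whose Ricci curvature is bounded below on each compact time
interval.
\end{thm}

Section 2 fixes the setting and lists the standard facts that we quote. Section
3 introduces $U$ and states the main theorem. All proofs are in Section 4.

\section{Definitions}

Let $g(\tau)$, $\tau\in[0,\infty)$, be a smooth family of complete metrics on a
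connected $n$-manifold $M$. We write
\[
h=\tfrac12\dt g,\qquad H=\operatorname{tr}_{g(\tau)}h,
\]
so that the volume element satisfies $\dt\,d\mu=H\,d\mu$. The family is a
\emph{complete ancient super Ricci flow} if $h\le\Ric$ (see \cite{MT}). As in
\cite{Yo2}, the following hypothesis is in force throughout.

\begin{as}\label{as}
We have $2\operatorname{div}h=dH$ and $-\dt H\ge\Delta H+2|h|^2$.
\end{as}

The flow is \emph{$C^1$-controlled} if $|h|$ and $|\nabla H|$ are bounded on
$M\times[0,T]$ for every $T>0$. An ancient Ricci flow has $h=\Ric$ and $H=R$,
and it satisfies Assumption \ref{as}. If its curvature is bounded, it is
$C^1$-controlled by Shi's estimate \cite[Theorem 6.15]{CLN}.

Fix $p\in M$ and a locally Lipschitz function $\phi\ge0$ on
$M\times[0,\infty)$.

\begin{defi}[\cite{P}]
The \emph{reduced distance} from $(p,0)$ is
\[
\ell(q,\bt)=\inf_\gamma\frac1{2\sqrt\bt}\int_0^\bt\sqrt\tau\,
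\bigl(|\gamma'(\tau)|_{g(\tau)}^2+H(\gamma(\tau),\tau)\bigr)\,d\tau,
\]
where $\gamma:[0,\bt]\to M$ ranges over the curves from $p$ to $q$. With
$K=(4\pi\tau)^{-n/2}e^{-\ell}$, the \emph{weighted reduced volume} is
\[
\tV^\phi(\tau)=\int_M K\phi\,d\mu_{g(\tau)}.
\]
\end{defi}

\begin{defi}[\cite{EKNT}]
The \emph{pseudo heat ball} of radius $r>0$ is
$E_r=\{K>r^{-n}\}\subset M\times(0,\infty)$, and
\[
I^\phi(r)=\frac1{r^n}\iint_{E_r}
\bigl(|\nabla\ell|^2+H\log(Kr^n)\bigr)\phi\,d\mu\,d\tau.
\]
\end{defi}

We quote only the basic facts of reduced geometry collected below. They are
also taken as known in \cite{Yo2}, and none of them involves $\tV^\phi$ or
$I^\phi$. Part (a) is due to Chen \cite{Ch} for the Ricci flow, and is
\cite[Proposition A.1]{Yo1} in general. Parts (b) and (c) are due to Perelman
\cite[\S7]{P}. See \cite[\S2]{Ye} for proofs under a lower Ricci bound, and
\cite[\S2]{Yo1} and \cite[\S3.1]{KS} for super Ricci flows.

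\begin{prop}\label{prop:facts}
Consider a complete ancient super Ricci flow satisfying Assumption \ref{as},
with $h$ bounded below on each compact time interval.
\begin{enumerate}
\item[(a)] $H\ge0$.
\item[(b)] The function $\ell$ is locally Lipschitz on $M\times(0,\infty)$. The
infimum defining $\ell(q,\bt)$ is attained by a curve whose velocity $X$
satisfies
\begin{equation}\label{eq:geod}
2\nabla_XX+X/\tau-\nabla H+4h(X,\cdot)=0.
\end{equation}
At almost every $(q,\bt)$ we have $\nabla\ell=X(\bt)$ and
\begin{equation}\label{eq:HJ}
2\dt\ell+|\nabla\ell|^2=H-\ell/\bt.
\end{equation}
\item[(c)] $(\dt-\Delta+H)K\le0$ in the sense of distributions.
\end{enumerate}
\end{prop}

Identity \eqref{eq:HJ} is needed only for Theorem \ref{thm:lower}. We use (c)
in the form
\begin{equation}\label{eq:K}
\iint_{M\times[s,s']}\bigl((\dt K+HK)\,\xi
+\langle\nabla K,\nabla\xi\rangle\bigr)\,d\mu\,d\tau\le0,
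\end{equation}
where $0<s<s'$ and $\xi\ge0$ is any Lipschitz function with compact support in
$M\times[s,s']$. No time derivative falls on $\xi$, so $\xi$ need not vanish at
$\tau=s$ or $\tau=s'$. In the same way, the distributional inequality
$(\dt+\Delta)\phi\le0$ gives
\begin{equation}\label{eq:phi}
\iint_{M\times[s,s']}\bigl(\xi\,\dt\phi
-\langle\nabla\phi,\nabla\xi\rangle\bigr)\,d\mu\,d\tau\le0.
\end{equation}

\section{Main result}

To pass from a pseudo heat ball to a time slice, we cut $E_r$ at time $s$. We
keep the integral over the part where $\tau<s$, and replace the rest by an
integral over the cut.

\begin{defi}
For $r>0$ and $x\ge0$, let
\[
F_r(x)=\int_0^x\max\Bigl\{1-\frac1{r^ny},\,0\Bigr\}\,dy=
\begin{cases}
0,&x\le r^{-n},\\
x-r^{-n}\bigl(1+\log(xr^n)\bigr),&x>r^{-n}.
\end{cases}
\]
For $r,s>0$ we put $U(r,s)=V(r,s)+I(r,s)$, where
\begin{align*}
V(r,s)&=\int_{M\times\{s\}}F_r(K)\,\phi\,d\mu,\\
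I(r,s)&=\frac1{r^n}\iint_{E_r\cap\{\tau<s\}}
\bigl(|\nabla\ell|^2+H\log(Kr^n)\bigr)\phi\,d\mu\,d\tau.
\end{align*}
\end{defi}

The function $F_r$ is chosen so that, on $E_r$,
\begin{equation}\label{eq:Fr}
F_r''(K)|\nabla K|^2=r^{-n}|\nabla\ell|^2,\qquad
KF_r'(K)-F_r(K)=r^{-n}\log(Kr^n).
\end{equation}
Note also that $F_r(x)$ increases to $x$ as $r\to\infty$.

Equality \eqref{eq:main} below is the main theorem of \cite{Yo2}. The growth
conditions imposed there on $\phi$ and its derivatives are not needed.

\begin{thm}\label{thm:main}
Let $(M^n,g(\tau))$ be a complete ancient $C^1$-controlled super Ricci flow
satisfying Assumption \ref{as}, and let $p\in M$. Suppose that $\phi\ge0$ is
locally Lipschitz and that $(\dt+\Delta)\phi\le0$ in the sense of
distributions. Then $U$ is finite and non-increasing in each variable, and
\[
\lim_{s\to\infty}U(r,s)=I^\phi(r),\qquad
\lim_{r\to\infty}U(r,s)=\tV^\phi(s).
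\]
Consequently $\tV^\phi$ and $I^\phi$ are non-increasing, and
\begin{equation}\label{eq:main}
\lim_{\tau\to\infty}\tV^\phi(\tau)=\lim_{r\to\infty}I^\phi(r).
\end{equation}
\end{thm}

\section{Proof}

We work under the hypotheses of Theorem \ref{thm:main}. Put
\[
\Lambda_r(\tau)=1+\frac n2\log\frac{r^2}{4\pi\tau}=1+\ell+\log(Kr^n).
\]
Since $H\ge0$, both $\ell$ and $\log(Kr^n)$ are non-negative on $E_r$. Hence
the integrand of $I^\phi(r)$ is non-negative, and
$E_r\subset\{\tau<r^2/4\pi\}$.

The first lemma is the usual speed estimate for minimizing curves
(cf.\ \cite[\S2]{Ye}, \cite[\S3.1]{Yo1}). We include its proof for
completeness.

\begin{lem}\label{lem:size}
For each $T>0$ there is a constant $C$, independent of $r$, such that on
$E_r\cap\{\tau\le T\}$,
\begin{gather}
d_{g(0)}(p,\cdot)^2\le C\tau\Lambda_r,\label{eq:dist}\\
|\nabla\ell|^2+H\log(Kr^n)\le C\Lambda_r/\tau\quad\text{a.e.}\label{eq:grad}
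\end{gather}
\end{lem}

\begin{proof}
Let $X$ be the velocity of a minimizing curve ending at $(q,\bt)\in E_r$, with
$\bt\le T$. As $H\ge0$,
\[
\frac1{2\sqrt\bt}\int_0^\bt\sqrt\tau\,|X|^2\,d\tau
\le\ell(q,\bt)\le\Lambda_r(\bt)-1.
\]
The lower bound for $h$ gives $g(0)\le Cg(\tau)$ on $[0,T]$. By the
Cauchy--Schwarz inequality, the squared $g(0)$-length of the curve is therefore
at most $C\bt\Lambda_r(\bt)$. This proves \eqref{eq:dist}.

By \eqref{eq:geod}, the function $y=1+\tau|X|^2$ satisfies
\[
y'=\tau\langle\nabla H,X\rangle-2\tau h(X,X)\le Cy.
\]
Thus $y(\bt)\le e^{CT}y(\tau)$ for $0<\tau\le\bt$. Averaging against the
probability measure $d\tau/(2\sqrt{\bt\tau})$ on $(0,\bt)$, we get
$\bt|X(\bt)|^2\le e^{CT}\Lambda_r(\bt)$. Since $H$ is bounded on $M\times[0,T]$
and $\log(Kr^n)\le\Lambda_r$, this proves \eqref{eq:grad}.
\end{proof}

Fix $r$ and take $T=r^2/4\pi$. By \eqref{eq:dist}, $E_r$ is relatively compact
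in $M\times[0,\infty)$, so $\phi$ is bounded on it. Moreover its slice
$E_r(\tau)$ at time $\tau$ has volume $O((\tau\Lambda_r)^{n/2})$. Hence
\begin{equation}\label{eq:tip}
\int_{E_r(\tau)}\Lambda_r\,\phi\,d\mu
=O\bigl(\tau^{n/2}|\log\tau|^{1+n/2}\bigr)\qquad\text{as }\tau\to0.
\end{equation}
Together with \eqref{eq:grad}, this shows that $I^\phi(r)$ is finite. In
particular $U$ is finite, and $I(r,s)\to0$ as $s\to0$.

The second lemma is the computation behind both monotonicities.

\begin{lem}\label{lem:test}
Let $F$ be a non-decreasing, piecewise smooth $C^1$ function on $[0,\infty)$
which vanishes near $0$. Then for $0<s<s'$,
\begin{multline}\label{eq:test}
\biggl[\int_MF(K)\phi\,d\mu\biggr]_{\tau=s}^{\tau=s'}\\
+\iint_{M\times[s,s']}\Bigl(F''(K)|\nabla K|^2
+H\bigl(KF'(K)-F(K)\bigr)\Bigr)\phi\,d\mu\,d\tau\le0.
\end{multline}
\end{lem}

\begin{proof}
Take $\xi=F'(K)\phi$ in \eqref{eq:K} and $\xi=F(K)$ in \eqref{eq:phi}. These
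functions are non-negative, locally Lipschitz and zero outside some $E_r$, so
they are admissible. The jumps of $F''$ do not affect the chain rule, because
$\nabla K=0$ a.e.\ on each level set of $K$. When we add the two inequalities,
the terms $F'(K)\langle\nabla K,\nabla\phi\rangle$ cancel and leave
\[
\iint_{M\times[s,s']}\Bigl(\dt\bigl(F(K)\phi\bigr)+F''(K)|\nabla K|^2\phi
+HKF'(K)\phi\Bigr)\,d\mu\,d\tau\le0.
\]
As $\dt\,d\mu=H\,d\mu$, this is \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the variable $s$.}
For $F=F_r$, the left side of \eqref{eq:test} is $U(r,s')-U(r,s)$, by
\eqref{eq:Fr}. So $U$ is non-increasing in $s$. If $s\ge r^2/4\pi$, then
$E_r\subset\{\tau<s\}$ and hence $U(r,s)=I^\phi(r)$.

\smallskip
\emph{Step 2: monotonicity in $r$.}
Let $r<\rho$. The function $F=F_\rho-F_r$ is again non-decreasing, and the left
side of \eqref{eq:test} is linear in $F$. Therefore $U(\rho,s)-U(r,s)$ is
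non-increasing in $s$. To see that it is non-positive, it suffices to check
that it tends to $0$ as $s\to0$.

Now $F$ vanishes on $[0,\rho^{-n}]$, and $F'(x)\le1-F_r'(x)\le r^{-n}/x$. Thus
$F(K)=0$ outside $E_\rho$, while on $E_\rho$,
\[
0\le F(K)\le r^{-n}\log(K\rho^n)\le r^{-n}\Lambda_\rho.
\]
By \eqref{eq:tip}, $V(\rho,s)-V(r,s)\to0$ as $s\to0$. We already know that
$I(\rho,s)$ and $I(r,s)$ tend to $0$.

\smallskip
\emph{Step 3: the limit in $r$.}
As $r\to\infty$, $V(r,s)$ increases to $\tV^\phi(s)$ by monotone convergence.
Step 2 then has two consequences. First, $\tV^\phi\le U(1,\cdot)$, so
$\tV^\phi$ is locally bounded on $(0,\infty)$. Second, $I(r,s)=U(r,s)-V(r,s)$
decreases to a limit $m(s)$ with $0\le m(s)\le I(1,s)$. We must show that
$m=0$. Since $I(1,s)\to0$ as $s\to0$, it is enough to show that $m$ is
constant.

Fix $0<s<s'$. By \eqref{eq:grad}, there is a constant $C$ such that for all
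$r\ge2$,
\[
0\le I(r,s')-I(r,s)\le\frac{C\log r}{r^n}
\iint_{E_r\cap\{s\le\tau\le s'\}}\phi\,d\mu\,d\tau.
\]
A point lies in $E_r$ exactly when $r>K^{-1/n}$, and
$\int_{K^{-1/n}}^\infty r^{-n-1}\,dr=K/n$. So Tonelli's theorem gives
\begin{equation}\label{eq:tail}
\int_2^\infty\bigl(I(r,s')-I(r,s)\bigr)\frac{dr}{r\log r}
\le\frac Cn\int_s^{s'}\tV^\phi(\tau)\,d\tau<\infty.
\end{equation}
As $\int_2^\infty dr/(r\log r)=\infty$, the limit $m(s')-m(s)$ must be zero.
Hence $U(r,s)\to\tV^\phi(s)$ as $r\to\infty$.

\smallskip
The functions $\tV^\phi$ and $I^\phi$ are limits of non-increasing functions,
so they are non-increasing. Finally,
\[
\lim_{s\to\infty}\tV^\phi(s)=\inf_s\inf_rU(r,s)
=\inf_r\inf_sU(r,s)=\lim_{r\to\infty}I^\phi(r).\qedhere
\]
\end{proof}

Theorem \ref{thm:ricci} is the case $h=\Ric$, $\phi\equiv1$. We turn to
Yokota's question.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
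The argument applies to any flow as in Proposition \ref{prop:facts}, with
$\phi\equiv1$. In the proof above, only \eqref{eq:grad} required more than a
lower bound for $h$. That estimate was used twice: for the finiteness of
$I(r)$, and for \eqref{eq:tail}.

Fix $r$. The length bound in the proof of Lemma \ref{lem:size} confines all
minimizing curves ending in $E_r$ to one compact subset of
$M\times[0,r^2/4\pi]$, on which $|h|$ and $|\nabla H|$ are bounded. So
\eqref{eq:grad} still holds with a constant depending on $r$, and $I(r)$ is
finite. Steps 1 and 2 and the first paragraph of Step 3 are therefore
unchanged.

It remains to replace \eqref{eq:tail}. From \eqref{eq:HJ} and $\ell\ge0$ we
have, almost everywhere,
\[
(|\nabla\ell|^2+H)K=2(\dt K+HK)+\frac{n-\ell}\tau K
\le2(\dt K+HK)+\frac n\tau K.
\]
Integrate over $\Omega\times[s,s']$ with $\Omega\subset M$ compact, use
$(\dt K+HK)\,d\mu=\dt(K\,d\mu)$, and let $\Omega$ exhaust $M$. This yields
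\[
\iint_{M\times[s,s']}(|\nabla\ell|^2+H)K\,d\mu\,d\tau
\le2\tV(s')+n\int_s^{s'}\tV(\tau)\,\frac{d\tau}\tau<\infty.
\]
Both $r^{-n-1}$ and $r^{-n-1}\log(Kr^n)$ have integral $K/n$ over $r>K^{-1/n}$.
Hence, by Tonelli's theorem,
\[
\int_0^\infty\bigl(I(r,s')-I(r,s)\bigr)\frac{dr}r
=\frac1n\iint_{M\times[s,s']}(|\nabla\ell|^2+H)K\,d\mu\,d\tau<\infty.
\]
Again $m(s')=m(s)$, and the proof ends as before.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The function $U$ also compares the two quantities at finite scales. In
the setting of Theorem \ref{thm:main},
\[
I^\phi(r)=U(r,r^2/4\pi)\ge\tV^\phi(r^2/4\pi)\qquad\text{for all }r>0.
\]
An inequality of this kind for mean curvature flow is noted in
\cite[Remark 1.2]{Ku}.
\item The proof of Theorem \ref{thm:lower} uses $\phi\equiv1$ when it
integrates $\dt(K\,d\mu)$ in time. We do not know whether an arbitrary weight
can be allowed when $h$ is only bounded below.
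\end{enumerate}
\end{rem}

\end{document}
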